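\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{deft}[Thm]{Definition}
\numberwithin{equation}{section}
\def\pf{\noindent{\bf Proof. }}
\def\bk{\Bbbk}
\def\Z{\mathbb Z}
\def\ad{\operatorname{ad}}
\def\Ind{\operatorname{Ind}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\a{\alpha}
\def\sub{\subseteq}

\begin{document}
\title[Finite weight modules in positive characteristic]{Finite weight modules over affine and toroidal Lie superalgebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B50, 17B67, 17B68.}
\thanks{Key Words: Finite Weight Modules; Modular Lie Superalgebras; Loop Modules.}

\begin{abstract}
We determine the irreducible graded modules with finite dimensional components over a class of infinite dimensional Lie superalgebras in characteristic $p>3$. The class covers the twisted and untwisted affine and toroidal Lie (super)algebras, the Virasoro, Neveu--Schwarz and Ramond algebras, and the vector fields on a (super)torus. Every such module is a loop module or is parabolically induced from one. This reduces the classification to that of the irreducible modules of finite dimensional Lie superalgebras.
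\end{abstract}
\maketitle

\section{Introduction}
We first fix some terminology. Let $\bk$ be an algebraically closed field of characteristic $p>3$, let $\Gamma$ be a free abelian group of finite rank, and let $L=\oplus_{\gamma\in\Gamma}L_\gamma$ be a graded Lie superalgebra over $\bk$. A Cartan subalgebra only detects roots modulo $p$, so the role of weight modules is played by $\Gamma$-graded modules $M=\oplus_{\gamma}M_\gamma$. We call $M$ a \emph{finite weight module} if every $M_\gamma$ is finite dimensional. It is \emph{irreducible} if it is nonzero and has no graded submodules other than $0$ and $M$. All modules, submodules and homogeneous elements are understood to respect parity.

\begin{deft}\label{loop}
{\rm We say that $L$ is of \emph{loop type} with respect to a subgroup $\Lam\sub\Gamma$ if the following hold.
\begin{itemize}
\item[\bf(l1)] $L$ is a finitely generated graded module over the group algebra $\bk[\Lam]=\oplus_{\lam\in\Lam}\bk t^\lam$, where $t^\lam$ is even of degree $\lam$, and the bracket is $\bk[\Lam]$-bilinear.
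\item[\bf(l2)] For every even $x\in L_\gamma$, there is an even $x^{[p]}\in L_{p\gamma}$ with $(\ad x)^p=\ad x^{[p]}$.
\item[\bf(l3)] There is an even $h\in L_0$ with $(\ad h)^p=\ad h$ such that $L$ is generated by the eigenspaces $L(\a)$ of $\ad h$ with $\a\neq0$.
\end{itemize}}
\end{deft}

Twisted loop and multiloop algebras of the classical simple Lie (super)algebras are of loop type. Since $p$-th powers are constants, so are the Witt algebras of every rank. Moreover, each perfect graded central extension of an algebra of loop type is a quotient of an algebra of loop type. The Appendix contains the details.

There are two natural constructions of modules. If $V$ is an ungraded module over a $\Gamma$-graded Lie superalgebra, the \emph{loop module} $V\otimes\bk[\Gamma]$ is the graded module with
$$x(v\otimes e^\gamma)=xv\otimes e^{\gamma+\deg x}.$$
Next, a homomorphism $\zeta:\Gamma\to\Z$ gives a decomposition $L=L^+\oplus L^\circ\oplus L^-$ according to the sign of $\zeta$; we set $\Lam^\circ:=\Lam\cap\ker\zeta$. An irreducible graded $L^\circ$-module $N$ becomes a module over $L^\circ\oplus L^+$ with $L^+N=0$. We write $\Ind(N)$ for the irreducible quotient of $U(L)\otimes_{U(L^\circ\oplus L^+)}N$. For $\zeta=0$, this is $N$ itself.

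We prove that these two constructions account for all irreducible finite weight modules (Theorem~\ref{main}):

\smallskip
\emph{The irreducible finite weight modules over an algebra of loop type are exactly the modules $\Ind(N)$ in which $N$ is an irreducible graded submodule of $V\otimes\bk[\Gamma]$, and $V$ is a finite dimensional irreducible module over $L^\circ/IL^\circ$ for an ideal $I$ of finite codimension in $\bk[\Lam^\circ]$.}
\smallskip

The Lie superalgebra $L^\circ/IL^\circ$ is finite dimensional. We do not attempt to list its irreducible modules. No integrability is assumed, and there is no restriction on the level, on the $p$-character or on the rank of $\Lam$.

The proof studies the commuting operators $t^\lam h$. Either enough of them act invertibly on some vector, which leads to a loop module, or they are nilpotent along the relevant directions. The main new point is Proposition~\ref{vanish}: nilpotency together with bounded multiplicities forces $L$ to act by zero. We use it three times, namely to treat bounded modules, to confine the support of an unbounded module to a half-space along $\Lam$, and to prove that this half-space is rational.

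The paper is arranged as follows. Section~\ref{review} surveys earlier work. Section~\ref{generic} collects general facts on graded modules. Section~\ref{bounded} deals with modules having bounded multiplicities, and Section~\ref{class} contains the classification. The examples are verified in the Appendix.

\section{Earlier work}\label{review}
In characteristic zero, the theory goes back to Fernando \cite{F}. He showed that each root vector of a reductive Lie algebra acts on an irreducible weight module either injectively or locally nilpotently, and deduced a parabolic induction theorem for finite weight modules. Mathieu \cite{M3} completed the classification, and Dimitrov, Mathieu and Penkov \cite{DMP} extended the induction theorem to finite dimensional Lie superalgebras.

For affine Lie algebras, loop modules appear in the work of Chari and Pressley \cite{C,CP}. Futorny and Tsylke \cite{FT} treated nonzero level, and Dimitrov and Grantcharov \cite{DG} the general case. Recently, Huang and Luo \cite{HL} related periodicity of these modules to the growth of their multiplicities. Integrable modules over toroidal Lie algebras and affine Lie superalgebras are studied in \cite{E,EF}.

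Kac conjectured that an irreducible finite weight module over the Virasoro algebra is a highest weight module, a lowest weight module or a module of the intermediate series. Mathieu \cite{M1} proved this; see also \cite{MP}. For vector fields on a torus, the corresponding conjecture of Eswara Rao was proved by Billig and Futorny \cite{BF}, building on \cite{MZ}. All these classifications are over the complex numbers.

Mathieu's proof of Kac's conjecture passes through characteristic $p$, where it analyses modules obtained by reduction. In positive characteristic there is also work on highest weight modules \cite{M2}, on modular affine and Virasoro vertex algebras \cite{JLM}, and on finite dimensional modules over hyper loop algebras \cite{JM}. We know of no published classification of all irreducible finite weight modules over an affine or toroidal Lie algebra in positive characteristic.

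Three of our tools are borrowed. The dimension count in Claim~1 of Proposition~\ref{half} is the one used for Virasoro and Witt algebras in \cite{M1,LZ,MZ}. Proposition~\ref{ind}(i) is the usual parabolic induction; compare \cite{DMP}. Proposition~\ref{ind}(iii) is a simple instance of the finiteness phenomenon for exp-polynomial modules found in \cite{BZ}.

\section{Graded modules in general}\label{generic}
From now on, $L$ is of loop type with respect to $\Lam$. The eigenvalues of $\ad h$ lie in $\mathbb F_p$. By a \emph{root vector} we mean a homogeneous element of some $L(\a)$ with $\a\ne0$. Condition (l3) gives
\begin{equation}\label{zero}
L(0)=\sum_{\a\neq0}[L(\a),L(-\a)],
\end{equation}
because the sum of the right hand side and all $L(\a)$, $\a\neq 0$, is a subalgebra. In particular, $L=[L,L]$. We set
$$H_\lam:=t^\lam h,\qquad Z_\lam:=H_\lam H_{-\lam}\in U(L)\qquad(\lam\in\Lam).$$
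The elements $H_\lam$ commute with each other, each $Z_\lam$ has degree zero, and
\begin{equation}\label{comm}
[H_\lam,y]=\a\,t^\lam y\qquad(y\in L(\a)).
\end{equation}
Fix a basis of $\Lam$ and let $\|\cdot\|$ be the corresponding $\ell^1$-norm on $\Lam_{\mathbb R}:=\Lam\otimes\mathbb R$.

\begin{lem}\label{window}
There is a finite dimensional graded subspace $W\sub L$ with $L=\bk[\Lam]W$ and
$$t^{\lam+\mu+\epsilon}W\sub[t^\lam W,t^\mu W]\qquad(\lam,\mu,\epsilon\in\Lam,\ \|\epsilon\|\le1).$$
In particular, $W$ generates $L$, and $L$ is generated by finitely many root vectors.
\end{lem}
\pf Let $W_0$ be a finite dimensional graded subspace generating $L$ over $\bk[\Lam]$, and set $W_c:=\sum_{\|\nu\|\le c}t^\nu W_0$. As $L$ is perfect, $W_0\sub\sum_{\|\nu\|\le b}t^\nu[W_0,W_0]$ for some integer $b\geq0$. For $W:=W_{b+1}$ and $\|\epsilon\|\le1$, we get
$$t^\epsilon W\sub W_{b+2}\sub\sum_{\|\nu\|\le2b+2}t^\nu[W_0,W_0]= [W,W].$$
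Now multiply by $t^{\lam+\mu}$. The last assertion follows from (l3). \qed

\smallskip
We call a module $M$ \emph{trivial} if $LM=0$. If $M$ is irreducible and nontrivial, no nonzero vector is killed by $L$. For irreducible $M$, every nonzero even homogeneous endomorphism is bijective, so the degrees of these endomorphisms form a subgroup $\Gamma_M\sub\Gamma$. For even $x\in L_\gamma$, the element $x^p-x^{[p]}$ is central in $U(L)$. It therefore acts on $M$ either bijectively or by zero, and
\begin{equation}\label{pcentre}
x^p=x^{[p]}\ \hbox{ on $M$, unless }\ p\gamma\in\Gamma_M.
\end{equation}
By (\ref{comm}), we may take $H_\lam^{[p]}=H_{p\lam}$.

The product $\widehat M:=\prod_\gamma M_\gamma$ is an $L$-module containing $M$. If $M$ is an irreducible finite weight module, then so is its graded dual $M^\vee:=\oplus_\gamma (M_\gamma)^*$, and $\widehat{M^\vee}$ is the full dual $M^*$.

\begin{Pro}\label{ind}
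Let $\zeta:\Gamma\to\Z$ be a homomorphism, $N$ an irreducible graded $L^\circ$-module, and $I$ an ideal of finite codimension in $\bk[\Lam^\circ]$.
\begin{itemize}
\item[(i)] The module $U(L)\otimes_{U(L^\circ\oplus L^+)}N$ has a unique irreducible graded quotient $\Ind(N)$. If an irreducible graded module $M$ contains a nonzero homogeneous vector $w$ with $L^+w=0$, then $U(L^\circ)w$ is irreducible, it is the sum of the $M_\gamma$ with $\zeta(\gamma)$ maximal, and $M\simeq\Ind(U(L^\circ)w)$.
\item[(ii)] If $IL^\circ N\neq N$, then $N$ embeds in $V\otimes\bk[\Gamma]$ for a finite dimensional irreducible $L^\circ/IL^\circ$-module $V$.
\item[(iii)] If $N$ embeds in $V\otimes\bk[\Gamma]$ for such a $V$, then $\Ind(N)$ is a finite weight module.
\end{itemize}
\end{Pro}
\pf (i) On the support of $N$, $\zeta$ takes a single value $c$, and by the PBW Theorem, $N$ is the part of the induced module on which $\zeta=c$. A graded submodule is proper exactly when it meets $N$ trivially, so the sum of all proper graded submodules is proper.

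For the second assertion, $M=U(L^-)U(L^\circ)w$, so $U(L^\circ)w$ is the top part of $M$. A nonzero graded $L^\circ$-submodule $N'$ of it satisfies $M=U(L^-)N'$, and hence equals it.

(ii) By (l1), $L$ has a finite homogeneous basis over $\bk[\Lam]$. So each $\zeta$-homogeneous component of $L$ is finitely generated over $\bk[\Lam^\circ]$, and $\mathfrak a:=L^\circ/IL^\circ$ is finite dimensional. The nonzero cyclic $\mathfrak a$-module $N/IL^\circ N$ has an irreducible quotient $V$.

Each element of a basis of the even part of $\mathfrak a$ has a monic $p$-polynomial which is central in $U(\mathfrak a)$. Thus $U(\mathfrak a)$ is a finite module over a finitely generated central subalgebra, and $\dim V<\infty$ by the Nullstellensatz; cf.\ \cite[Ch.~5]{SF}. If $\pi:N\to V$ is the quotient map, then $n\mapsto\pi(n)\otimes e^\gamma$ $(n\in N_\gamma)$ is a nonzero homomorphism of graded modules. It is injective since $N$ is irreducible.

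(iii) The algebra $\bar L:=L/IL$ is $\Z$-graded by $\zeta$, with finite dimensional components. So $\bar V:=U(\bar L)\otimes_{U(\bar L^\circ\oplus\bar L^+)}V=\oplus_{j\le0}\bar V_j$ has finite dimensional components as well. Then $\oplus_\gamma\bar V_{\zeta(\gamma)-c}\otimes e^\gamma$ is a finite weight $L$-module. It contains $N$, and $L^+N=0$. Hence $\Ind(N)$ is a quotient of its submodule $U(L)N$. \qed

\section{Modules having bounded multiplicities}\label{bounded}
Throughout this section, $M$ is a finite weight $L$-module. The next proposition is stated for sequences so that it applies in all three situations mentioned in the Introduction.

\begin{Pro}\label{vanish}
Let $A$ be a free abelian group of rank $n\ge1$. For $k=1,2,\ldots$, let $\varphi_k:A\to\Lam$ be a homomorphism and let $\nu_k\in\Gamma$. Assume the following.
\begin{itemize}
\item[(a)] For each $\beta\in\Gamma$, there is an integer $d(\beta)$ such that, for each $a\in A$, we have $\dim M_{\nu_k+\beta+\varphi_k(a)}\le d(\beta)$ for all large $k$.
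\item[(b)] For all $k$ and all linearly independent $a_1,\dots,a_n\in A$, the product $Z_{\varphi_k(a_1)}\cdots Z_{\varphi_k(a_n)}$ is nilpotent on every $M_\gamma$.
\end{itemize}
Then $LM_{\nu_k}=0$ for all large $k$.
\end{Pro}
\pf Let $y_1,\dots,y_r$ be root vectors with $y_i\in L(\a_i)$. Let $\mathcal R_r$ be the polynomial ring in variables $X_a$ $(a\in A)$ over the group algebra of $A^r$. We write the elements of the $i$-th copy of $A$ as $\tau_i^a$. To a monomial $g=\tau_1^{a_1}\cdots\tau_r^{a_r}X_{b_1}\cdots X_{b_s}$, we attach the operator
$$g_k:=(t^{\varphi_k(a_r)}y_r)\cdots(t^{\varphi_k(a_1)}y_1)\,H_{\varphi_k(b_1)}\cdots H_{\varphi_k(b_s)}:\ M_{\nu_k}\longrightarrow M,$$
and we extend $g\mapsto g_k$ linearly. Then
$$J(y_1,\dots,y_r):=\{f\in\mathcal R_r\mid\hbox{for each $g\in\mathcal R_r$, $(gf)_k=0$ for all large $k$}\}$$
is an ideal. For $0\le i\le r$, set
$$X_a^{(i)}:=X_a+\sum_{j\le i}\a_j\tau_j^a,\qquad Z_a^{(i)}:=X_a^{(i)}X_{-a}^{(i)}.$$
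By (\ref{comm}), multiplying a monomial by $X_a^{(i)}$ amounts to applying $H_{\varphi_k(a)}$ after the first $i$ root vectors have acted. At that moment, the vector has degree $\nu_k+\beta_i+\varphi_k(b)$, where $\beta_i:=\deg y_1+\cdots+\deg y_i$ and $b\in A$ depends only on the monomial. So (a) and (b) give
\begin{equation}\label{nil}
\big(Z^{(i)}_{a_1}\cdots Z^{(i)}_{a_n}\big)^{d(\beta_i)}\in J(y_1,\dots,y_r)
\end{equation}
for all linearly independent $a_1,\dots,a_n$.

Let $P$ be a prime ideal containing $J(y_1,\dots,y_r)$. By (\ref{nil}), for each $i$, the set $\{a\mid Z_a^{(i)}\notin P\}$ spans a proper subspace of $A\otimes\mathbb Q$. Call $a\in A$ \emph{generic} for $P$ if it lies in none of these $r+1$ subspaces. Nonzero multiples of generic elements are generic, and every element of $A$ is a difference of two generic elements.

\smallskip
\noindent{\bf Claim 1.} \emph{If $a$ is generic and $1\le i\le r$, there is $\epsilon\in\{\pm1\}$ such that, modulo $P$,}
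$$X^{(i-1)}_{\epsilon a}=0,\qquad X^{(i-1)}_{-\epsilon a}=-\a_i\tau_i^{-\epsilon a},\qquad X^{(i)}_{\epsilon a}=\a_i\tau_i^{\epsilon a},\qquad X^{(i)}_{-\epsilon a}=0.$$
We compute in the domain $\mathcal R_r/P$. Since $Z_a^{(i-1)}=0$, there is $\epsilon$ with $X^{(i-1)}_{\epsilon a}=0$. Then $X^{(i)}_{\epsilon a}=\a_i\tau_i^{\epsilon a}$ is nonzero. Since $Z_a^{(i)}=0$, we get $X^{(i)}_{-\epsilon a}=0$, which gives the remaining formula.

\smallskip
\noindent{\bf Claim 2.} \emph{For all large $e$, the integer $q:=(p-1)p^e$ satisfies}
$$\tau_i^{qa}-\tau_1^{qa}\in J(y_1,\dots,y_r)\qquad(a\in A,\ 1\le i\le r).$$
Let $P$ be as above, $a$ generic and $1\le i<r$. Apply Claim~1 to $i$ and to $i+1$. Exactly one of $X^{(i)}_{\pm a}$ is nonzero modulo $P$, say $X^{(i)}_{\epsilon a}$, and it equals both $\a_i\tau_i^{\epsilon a}$ and $-\a_{i+1}\tau_{i+1}^{\epsilon a}$. As $\a_i,\a_{i+1}\in\mathbb F_p^\times$, we get $\tau_{i}^{(p-1)a}=\tau_{i+1}^{(p-1)a}$ modulo $P$. This extends to all $a\in A$, since the generic elements generate $A$.

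As $P$ was arbitrary, $\tau_i^{(p-1)a}-\tau_1^{(p-1)a}$ lies in the radical of $J(y_1,\dots,y_r)$. Taking $p^e$-th powers proves the claim for $a$ in a basis of $A$, and hence for all $a$.

\smallskip
\noindent{\bf Claim 3.} \emph{For every root vector $y$, we have $J(y)=\mathcal R_1$.}

Using (\ref{zero}), write $h=\sum_j[u_j,w_j]$ with finitely many root vectors $u_j,w_j$. Choose $q$ as in Claim~2 for all the triples $(y,w_j,u_j)$ and $(y,u_j,w_j)$. For $a\in A$ and $\lam:=q\varphi_k(a)$, we have
$$H_\lam\,(t^{-\lam}y)=\sum_j\big((t^\lam u_j)\,w_j\pm w_j\,(t^\lam u_j)\big)(t^{-\lam}y)$$
in $U(L)$. By Claim~2, for large $k$ we may cancel $t^{\lam}$ against $t^{-\lam}$ in each term without changing its action on $M_{\nu_k}$. The result is $h\,y$. The same cancellation is valid after replacing $y$ by $t^{\varphi_k(b)}y$ and multiplying on the right by operators $H_{\varphi_k(b')}$. This means that
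$$X^{(1)}_{qa}\tau_1^{-qa}-X^{(1)}_0\in J(y)\qquad(a\in A).$$
Consequently, $X^{(1)}_{qa}\tau_1^{-qa}\equiv X^{(1)}_{-qa}\tau_1^{qa}$ modulo $J(y)$. If a prime $P$ contained $J(y)$, then for generic $a$, exactly one of these two elements would lie in $P$, by Claim~1. So no such prime exists, and the claim follows.

\smallskip
By Claim~3, each root vector kills $M_{\nu_k}$ for all large $k$. Finitely many root vectors generate $L$ by Lemma~\ref{window}, and the proof is complete. \qed

\begin{deft}
{\rm Let $\Lam'$ be a subgroup of $\Lam$. We say that $M$ is \emph{bounded along $\Lam'$} if $\dim M_\gamma$ is bounded on each coset of $\Lam'$ in $\Gamma$. A vector $\hat v\in\widehat M$ is \emph{$\Lam'$-finite} if for each homogeneous $x\in L$, there is an ideal $I$ of finite codimension in $\bk[\Lam']$ with $(Ix)\hat v=0$.}
\end{deft}

The $\Lam'$-finite vectors form a submodule of $\widehat M$, because
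$$(rx)y\hat v=\pm y(rx)\hat v+(r[x,y])\hat v\qquad(r\in\bk[\Lam']).$$

\begin{Pro}\label{formal}
Suppose that $M$ is nontrivial and bounded along $\Lam'$. Then $\widehat M$ contains a nonzero $\Lam'$-finite vector supported on a single coset of $\Lam'$.
\end{Pro}
\pf If $\Lam'=0$, any nonzero homogeneous vector will do. So let $\Lam'$ have rank $n\ge1$. We apply Proposition~\ref{vanish} with $A=\Lam'$, with each $\varphi_k$ the inclusion, and with constant sequences $\nu_k$. Since $M$ is nontrivial, (b) must fail. So there are linearly independent $\lam_1,\dots,\lam_n\in\Lam'$ and $\mu\in\Gamma$ such that $Z:=Z_{\lam_1}\cdots Z_{\lam_n}$ is not nilpotent on $M_\mu$.

\smallskip
\noindent{\bf Claim 1.} \emph{There are a nonzero $\hat v\in\widehat M$ supported on $\mu+\Lam'$ and scalars $\chi_\lam$ such that $H_\lam\hat v=\chi_\lam\hat v$ for all $\lam\in\Lam'$, and $\chi_{\pm\lam_i}\neq0$ for all $i$.}

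Let $\mathcal H$ be the commutative algebra generated by the $H_\lam$, $\lam\in\Lam'$. Let $E$ be the sum of the generalized eigenspaces of $Z$ for nonzero eigenvalues in $\oplus_{\lam\in\Lam'}M_{\mu+\lam}$. The operators $H_{\pm\lam_i}$ act bijectively on each graded $\mathcal H$-submodule of $E$. So the multiplicities of such a submodule are periodic under a subgroup of finite index in $\Lam'$, and $E$ has a minimal nonzero graded submodule $F$.

Up to a shift, $F$ is a graded quotient of $\mathcal H$ in which all nonzero homogeneous elements are invertible. Its degree zero part is finite dimensional, and so equals $\bk$. Therefore $F$ is the group algebra of a subgroup of $\Lam'$. Take for $\hat v$ the formal sum of all group elements.

\smallskip
\noindent{\bf Claim 2.} \emph{For a root vector $y\in L(\a)$, the set $I_y:=\{r\in\bk[\Lam']\mid(ry)\hat v=0\}$ is an ideal of finite codimension.}

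By (\ref{comm}),
\begin{equation}\label{shift}
H_\lam\,(ry)\hat v=\big((\chi_\lam+\a t^\lam)ry\big)\hat v\qquad(\lam\in\Lam',\ r\in\bk[\Lam']).
\end{equation}
As $\a\neq0$, this shows that $I_y$ is an ideal. Suppose its codimension is infinite. Then there is a prime $P\supseteq I_y$ with $\bk[\Lam']/P\neq\bk$. The $\lam\in\Lam'$ for which $t^\lam$ is a scalar modulo $P$ form a proper subgroup with torsion free quotient. For all other $\lam$, the element $t^\lam$ is transcendental modulo $P$. So there are an index $i$ and linearly independent $\mu_1,\dots,\mu_n\in\Lam'$ such that $t^{\lam_i},t^{\mu_1},\dots,t^{\mu_n}$ are all transcendental modulo $P$. Set
$$z_\lam:=(\chi_\lam+\a t^\lam)(\chi_{-\lam}+\a t^{-\lam}).$$
Modulo $P$, each $z_{\mu_j}$ is nonzero, and $z_{\lam_i}$ is transcendental because $\chi_{\pm\lam_i}\ne0$.

Now let $E':=\oplus_{\lam\in\Lam'}M_{\mu+\deg y+\lam}$, let $d$ bound its multiplicities, and set $Z':=Z_{\mu_1}\cdots Z_{\mu_n}$. The operator $Z'$ is bijective on $(Z')^dE'$, and hence so is each $H_{\mu_j}$. These operators commute with $Z_{\lam_i}$. Thus $Z_{\lam_i}$ has only finitely many characteristic polynomials on the components of $(Z')^dE'$, and there is a nonzero polynomial $Q$ with $Q(Z_{\lam_i})(Z')^dE'=0$. Applying this operator to $y\hat v$ and using (\ref{shift}), we obtain
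$$Q(z_{\lam_i})(z_{\mu_1}\cdots z_{\mu_n})^d\in I_y\sub P,$$
which is a contradiction.

\smallskip
For root vectors $u$ and $w$, the space $I_uI_w[u,w]=[I_uu,I_ww]$ kills $\hat v$, and $I_uI_w$ has finite codimension. By (\ref{zero}), each homogeneous element of $L$ is a sum of root vectors and brackets of root vectors. So $\hat v$ is $\Lam'$-finite. \qed

\section{The classification}\label{class}
We first locate the support of an unbounded module.

\begin{Pro}\label{half}
Let $M$ be an irreducible finite weight module which is not bounded along $\Lam$. Then there is a homomorphism $\zeta:\Gamma\to\Z$ with $\zeta(\Lam)\ne0$ and $\zeta(\Gamma_M)=0$ such that
\begin{itemize}
\item[(i)] on each coset of $\Lam$, the function $\zeta$ is bounded above on the support of $M$;
\item[(ii)] $M$ is bounded along $\Lam^\circ$.
\end{itemize}
\end{Pro}
\pf The module $M$ is nontrivial. Take $W$ as in Lemma~\ref{window}. For a nonzero homogeneous $v\in M$, set
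$$S(v):=\{\lam\in\Lam\mid(t^\lam W)v=0\}.$$
Since $W$ generates $L$, we have $0\notin S(v)$. By Lemma~\ref{window},
\begin{equation}\label{semi}
\lam,\mu\in S(v),\ \ \|\epsilon\|\le1\quad\Longrightarrow\quad\lam+\mu+\epsilon\in S(v).
\end{equation}
Let $\Omega(v)$ be the set of nonzero $u\in\Lam_{\mathbb R}$ having an open conical neighbourhood in which all but finitely many points of $\Lam$ belong to $S(v)$. This is an open cone. If $\lam\in S(v)$, then (\ref{semi}) gives $m\lam+\nu\in S(v)$ for all $m\geq1$ and $\nu\in\Lam$ with $\|\nu\|\le m-1$. Hence $S(v)\sub\Omega(v)$.

For homogeneous $y\in L$, the space $[W,y]$ lies in a finite sum of spaces $t^\nu W$. So $\Omega(v)\sub\Omega(yv)$ whenever $yv\ne0$. Also $\Omega(v)\cap\Omega(v')\sub\Omega(v+v')$ whenever all three sets are defined. Since $M$ is irreducible, $\Omega:=\Omega(v)$ does not depend on $v$. Note that if $\lam\in\Omega\cap\Lam$, $x\in L$ and $v\in M$, then $(t^{m\lam}x)v=0$ for all large $m$.

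\smallskip
\noindent{\bf Claim 1.} \emph{The cone $\Omega$ is nonempty, and there is a linear functional $\zeta$ on $\Lam_{\mathbb R}$ which is positive on $\Omega$. For $\mu\in\Gamma$ and $c\in\mathbb R$, the dimensions $\dim M_{\mu+\lam}$ are bounded as $\lam$ ranges over $\{\lam\in\Lam\mid\zeta(\lam)\ge c\}$.}

Set $C(\mu):=\sum_w\dim M_{\mu+\deg w}$, where $w$ runs over a homogeneous basis of $W$. If $\lam\in\Lam$ and $\dim M_{\mu-\lam}>C(\mu)$, then $t^\lam W$ kills a nonzero homogeneous vector of $M_{\mu-\lam}$, and so $\lam\in\Omega$. In particular, $\Omega\ne\emptyset$.

Suppose that a nonempty sum of elements of $\Omega$ is zero. As $\Omega$ is open, we may take these elements to be rational. Multiplying them by a suitable large integer and using (\ref{semi}), we get $0\in S(v)$, which is false. So the convex hull of $\Omega$ is an open convex cone not containing $0$, and $\zeta$ exists.

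If $\zeta(\lam)\ge0$, then $-\lam\notin\Omega$, so $\dim M_{\mu+\lam}\le C(\mu)$. Replacing $\mu$ by another element of $\mu+\Lam$ gives the assertion for arbitrary $c$.

\smallskip
\noindent{\bf Claim 2.} \emph{For $\lam\in\Omega\cap\Lam$, the operator $H_\lam$ is locally nilpotent on $M$.}

We first show that $\Gamma_M\cap\Lam\cap\Omega=\emptyset$. Suppose that $z$ is an automorphism of $M$ of degree $\lam\in\Lam\cap\Omega$. Let $x,y\in L$ be homogeneous and let $v\in M_\mu$. For large $m$, the element $t^{m\lam}x$ kills $v$ and the finite dimensional space $M_{\mu+\deg y}$. It then also kills $z^{-m}M_{\mu+\deg y}$, which contains $(t^{-m\lam}y)v$. Hence
$$[x,y]v=[t^{m\lam}x,t^{-m\lam}y]v=0.$$
As $L$ is perfect, $M$ is trivial, which is a contradiction.

Now (\ref{pcentre}) gives $H_\lam^{p^e}=H_{p^e\lam}$ on $M$ for $\lam\in\Omega\cap\Lam$ and all $e$. The right hand side kills any given vector once $e$ is large.

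\smallskip
\noindent{\bf Claim 3.} \emph{For each $\mu\in\Gamma$, the set $\{\zeta(\lam)\mid\lam\in\Lam,\ M_{\mu+\lam}\ne0\}$ is bounded above.}

Otherwise, choose $\nu_k=\mu+\lam_k$ with $M_{\nu_k}\ne0$ and $\zeta(\lam_k)\to\infty$. Fix $\lam\in\Omega\cap\Lam$ and apply Proposition~\ref{vanish} with $A=\Z$ and $\varphi_k(a)=a\lam$. Condition (a) holds by Claim~1, and (b) holds by Claim~2. We get $LM_{\nu_k}=0$ for large $k$, which is impossible.

\smallskip
\noindent{\bf Claim 4.} \emph{The subgroup $\zeta(\Lam)$ of $\mathbb R$ is discrete.}

Otherwise, choose $\lam_k\in\Lam$ with $\zeta(\lam_k)>0$ and $\zeta(\lam_k)\to0$, and fix $\nu$ with $M_\nu\ne0$. Apply Proposition~\ref{vanish} with $A=\Z$, $\varphi_k(a)=a\lam_k$ and $\nu_k=\nu$. For fixed $a$, we have $\zeta(a\lam_k)\ge-1$ for large $k$, so (a) follows from Claim~1. By Claim~3, $H_\lam$ is locally nilpotent whenever $\zeta(\lam)>0$, so (b) holds. We get $LM_\nu=0$, which is again impossible.

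\smallskip
By Claim~4, we may rescale $\zeta$ so that it takes integer values on $\Lam$. The support of $M$ is stable under $\Gamma_M$, so Claim~3 shows that $\zeta$ vanishes on $\Gamma_M\cap\Lam$. Hence $\zeta$ extends to a homomorphism $\Gamma\to\mathbb Q$ vanishing on $\Gamma_M$, and we clear denominators. Assertions (i) and (ii) follow from Claims~3 and~1. \qed

\begin{Thm}\label{main}
Let $L$ be of loop type with respect to $\Lam$, and let $M$ be an irreducible finite weight $L$-module. Then there are a homomorphism $\zeta:\Gamma\to\Z$, an ideal $I$ of finite codimension in $\bk[\Lam^\circ]$, a finite dimensional irreducible $L^\circ/IL^\circ$-module $V$, and an irreducible graded submodule $N$ of $V\otimes\bk[\Gamma]$ such that
$$M\simeq\Ind(N).$$
One can take $\zeta=0$ if $M$ is bounded along $\Lam$, and $\zeta(\Lam)\ne0$ otherwise. Conversely, every module $\Ind(N)$ of this form is an irreducible finite weight module.
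\end{Thm}
\pf The converse is Proposition~\ref{ind}(iii). If $M$ is trivial, take $\zeta=0$ and $V$ trivial. So assume that $M$ is nontrivial. If $M$ is bounded along $\Lam$, set $\zeta:=0$; otherwise take $\zeta$ from Proposition~\ref{half}. In both cases, $M$ and $M^\vee$ are bounded along $\Lam^\circ$.

\smallskip
\noindent{\bf Claim 1.} \emph{There is a nonzero homogeneous $w\in M$ with $L^+w=0$.}

We may assume that $\zeta\ne0$. By Proposition~\ref{formal}, there is a nonzero $\Lam^\circ$-finite vector $\hat v\in\widehat M$ supported on one coset of $\Lam^\circ$. The support of $L$ lies in finitely many cosets of $\Lam$. So by Proposition~\ref{half}(i), there is $c>0$ such that $L^{\ge c}:=\oplus_{\zeta(\gamma)\ge c}L_\gamma$ kills $\hat v$. The quotient $L^+/L^{\ge c}$ is finitely generated over $\bk[\Lam^\circ]$. Hence there is an ideal $I_1$ of finite codimension in $\bk[\Lam^\circ]$ such that
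$$K:=I_1L^++L^{\ge c}$$
kills $\hat v$. This $K$ is an ideal of finite codimension in $L^+$, so it kills $U(L^+)\hat v$.

Choose homogeneous $x_1,\dots,x_m\in L^+$ whose images form a basis of $L^+/K$. Since $\zeta(\Gamma_M)=0$, (\ref{pcentre}) shows that $x_i^p$ acts on $\widehat M$ as $x_i^{[p]}\in L^+$ for each even $x_i$. By the PBW Theorem, $U(L^+)\hat v$ is spanned by the vectors $x_1^{a_1}\cdots x_m^{a_m}\hat v$ with all $a_i<p$. It is therefore finite dimensional, and it is graded by $\zeta$. A nonzero vector of its top component is killed by $L^+$, and so are the homogeneous components of that vector. This proves the claim.

\smallskip
By Proposition~\ref{ind}(i), $M\simeq\Ind(N)$, where $N$ is the top part of $M$.

\smallskip
\noindent{\bf Claim 2.} \emph{There is an ideal $I$ of finite codimension in $\bk[\Lam^\circ]$ with $IL^\circ N\ne N$.}

Proposition~\ref{formal}, applied to $M^\vee$, gives a nonzero $\Lam^\circ$-finite functional $\phi\in M^*$ supported on one coset of $\Lam^\circ$. The homogeneous components of the elements of $U(L)\phi$ span a nonzero graded submodule of $M^\vee$, and so they span $M^\vee$. Thus there is a homogeneous $u\in U(L)$ such that $u\phi$ is nonzero on $N$.

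The functional $u\phi$ is again $\Lam^\circ$-finite, and $L^\circ$ is finitely generated over $\bk[\Lam^\circ]$. So $IL^\circ$ kills $u\phi$ for some ideal $I$ of finite codimension. Then $u\phi$ vanishes on $IL^\circ N$ but not on $N$.

\smallskip
The theorem now follows from Proposition~\ref{ind}(ii). \qed

\smallskip
For $\Lam\simeq\Z$, we obtain the modular counterpart of Kac's conjecture and of the classification for affine Lie algebras. It applies to the affine Lie (super)algebras and to the Virasoro, Neveu--Schwarz and Ramond algebras.

\begin{cor}
Let $L$ be of loop type with $\Lam\simeq\Z$, and let $\mathfrak L$ be a perfect graded central extension of $L$ by a finite dimensional ideal $\mathfrak c\sub\mathfrak L_0$. The irreducible finite weight $\mathfrak L$-modules are the following:
\begin{itemize}
\item[(i)] the modules $\Ind(N)$, where $\zeta(\Lam)\ne0$ and $N$ is any irreducible graded module over the finite dimensional Lie superalgebra $\mathfrak L^\circ$;
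\item[(ii)] the irreducible graded submodules of $V\otimes\bk[\Gamma]$, where $V$ is a finite dimensional irreducible $L$-module.
\end{itemize}
\end{cor}
\pf By Proposition~\ref{uce}, $\mathfrak L$ is a quotient of the universal central extension $\widetilde L$ of $L$, which is of loop type with respect to $p\Lam$. We apply Theorem~\ref{main} to $\widetilde L$. If $\zeta(\Lam)\ne0$, we are in case (i).

If $\zeta=0$, the module $V$ constructed in the proof is a quotient of $M$, and so it is an $\mathfrak L$-module. Let $c\in\widetilde L_0$ lift an element of $\mathfrak c$. For $0\ne\lam\in p\Lam$, the image of $t^\lam c$ in $\mathfrak L$ lies in $\mathfrak c$ and has nonzero degree, so it vanishes. The ideal $I$ is nonzero, so it contains an element $f$ with constant term $1$. Then $cV=(fc)V=0$, and $V$ is an $L$-module.

Conversely, the modules in (ii) clearly have finite dimensional components. So do those in (i), by parts (ii) and (iii) of Proposition~\ref{ind} for $\widetilde L$, with $I=0$. \qed

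\appendix
\section{Lie superalgebras of loop type}
We verify Definition~\ref{loop} for the algebras named in the Introduction. Condition (l3) is essential to our argument. It excludes, for example, the simple Hamiltonian algebras on a torus, and we make no claim about them.

\subsection{Twisted loop and multiloop algebras}
Let $\mathfrak g$ be a finite dimensional simple Lie superalgebra such that $(\ad x)^p$ is inner for every even $x$. Suppose that $\mathfrak g$ is graded by $\Gamma/\Lam$, and that $\mathfrak g_0$ contains a nonzero even $h$ with $(\ad h)^p=\ad h$. Set
$$L:=\bigoplus_{\gamma\in\Gamma}\mathfrak g_{\gamma+\Lam}\otimes e^\gamma.$$
Condition (l1) is clear, and $(x\otimes e^\gamma)^{[p]}=x^{[p]}\otimes e^{p\gamma}$ gives (l2). The subalgebra generated by the $\mathfrak g(\a)$, $\a\ne0$, is a nonzero ideal of $\mathfrak g$. So $\mathfrak g(0)=\sum_{\a\ne0}[\mathfrak g(\a),\mathfrak g(-\a)]$, which gives (l3).

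Take for $\mathfrak g$ a simple Lie (super)algebra of classical type, graded by commuting automorphisms of order prime to $p$ and by a nontrivial torus that they centralize. Then $L$ is the corresponding twisted or untwisted (multi)loop algebra, graded by its root lattice. Its perfect central extensions include the derived affine and toroidal Lie (super)algebras.

\subsection{Vector fields on a supertorus}
Let $n\geq1$, and let $L$ be the Lie superalgebra of derivations of the tensor product of $\bk[s_1^{\pm1},\dots,s_n^{\pm1}]$ with a finite dimensional exterior algebra. Set $\Gamma:=\Z^n$ and $\Lam:=p\Z^n$, and let $t^\lam$ be multiplication by $s^\lam$. Then (l1) holds. So does (l2), as the $p$-th power of an even derivation is a derivation.

Take $h:=s_1\partial_1$. An element of $L(0)$ has the form $gs_1\partial_1+X$, where $\partial_1g=0$ and $[\partial_1,X]=0=X(s_1)$. We have
$$2gs_1\partial_1=[\partial_1,gs_1^2\partial_1]\qquad\hbox{and}\qquad X=[\partial_1,s_1X],$$
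which proves (l3). For $n=1$ and no odd variables, $L$ is the centreless Virasoro algebra.

\subsection{The Neveu--Schwarz and Ramond algebras}
Modulo the centre, these have bases $e_m$ $(m\in\Z)$ and $g_r$ ($r\in\frac12+\Z$, respectively $r\in\Z$), with
$$[e_m,e_n]=(n-m)e_{m+n},\quad[e_m,g_r]=(r-\tfrac m2)g_{m+r},\quad[g_r,g_s]=2e_{r+s}.$$
Shifting the indices by $\Lam:=p\Z$ gives (l1). The operator $(\ad e_m)^p$ equals $\ad e_{pm}$ if $p\mid m$ and vanishes otherwise, which gives (l2). Take $h:=e_0$. For indices divisible by $p$, we have $[e_1,e_{n-1}]=-2e_n$ and $[e_1,g_{r-1}]=-\frac32g_r$, which gives (l3).

\subsection{Central extensions}
A perfect graded central extension of $L$ is a graded quotient of the universal central extension $\widetilde L$. Recall that $\widetilde L$ is spanned by bilinear symbols $\langle x,y\rangle$ $(x,y\in L)$, subject only to super skew-symmetry and the Jacobi relations, and that $\langle x,y\rangle$ is the bracket of any lifts of $x$ and $y$; see \cite{N}.

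\begin{Pro}\label{uce}
If $L$ is of loop type with respect to $\Lam$, then $\widetilde L$ is of loop type with respect to $p\Lam$.
\end{Pro}
\pf A derivation of the perfect algebra $\widetilde L$ with values in the centre is zero. So (l2) and the identity $(\ad h)^p=\ad h$ lift to $\widetilde L$, and $\widetilde L(\a)\simeq L(\a)$ for $\a\neq0$. The subalgebra generated by these spaces maps onto $L$, and so equals $\widetilde L$. This is (l3).

For (l1), let $\lam\in\Lam$ and $\tau:=t^{p\lam}$. We claim that
\begin{equation}\label{bal}
\langle\tau x,y\rangle=\langle x,\tau y\rangle\qquad(x\in L(\a),\ y\in L(\beta)).
\end{equation}
If $\a+\beta\ne0$, this can be checked in $L$. Next, let $\beta=-\a\ne0$. The $p$-th power of the inner derivation defined by a lift of $H_\lam$ acts as $\pm\a\tau$ on $\widetilde L(\pm\a)$ and kills $\widetilde L(0)$. Applying it to $\langle x,y\rangle$ gives (\ref{bal}). If $\a=\beta=0$, we expand $x$ by (\ref{zero}) and use the Jacobi relation to reduce to the previous case.

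By (\ref{bal}), the rule $\tau\langle x,y\rangle:=\langle\tau x,y\rangle$ respects the defining relations of $\widetilde L$. It makes $\widetilde L$ a $\bk[p\Lam]$-module on which the bracket is bilinear. This module is a quotient of $L\otimes_{\bk[p\Lam]}L$, and so it is finitely generated. \qed

\end{document}
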